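\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sparse systems in fixed dimension]{Positive solutions of sparse systems in fixed dimension: Beyond the order $k^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Xi_{n,k}$ be the largest number of nondegenerate positive solutions of $n$ real polynomial equations in $n$ variables with $n+k+1$ monomials in total. For fixed $k$, this number is known to have order $n^k$. For fixed $n$, the best known constructions have order $k^n$, which is also the order predicted by Kushnirenko's conjecture.
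Our main result is that $\Xi_{n,k}/k^n$ tends to infinity with $k$, for every $n\geq 3$. The factor we gain is a power of the inverse Ackermann function.
It follows that $\Xi_{n,k}$ is not symmetric in $n$ and $k$, even up to a constant factor, and that mass-action networks with $n \geq 3$ species and $j$ reactant complexes can have more than any constant times $j^n$ stable positive steady states.
The proof uses Hermite polynomials to produce many binomial curves from few terms, and then builds one lower envelope that has superlinear complexity on all of these curves at once.
\end{abstract}

\section{Introduction}\label{sec:intro}

A polynomial in one variable with $t$ terms has at most $t-1$ positive roots, whatever its degree. Khovanskii showed that systems in several variables also obey a bound that ignores degrees~\cite{Khovanskii}. In other words, the following number is finite: the maximum $\Xi_{n,k}$ of the number of nondegenerate positive solutions of $n$ real polynomial equations in $n$ variables that together involve at most $n+k+1$ monomials. Finding its size is the central problem of fewnomial theory.

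When $k$ is fixed and $n$ grows, the order of magnitude is known to be $n^k$, by work of Bihan and Sottile~\cite{BS} and of Bihan, Rojas, and Sottile~\cite{BRS}. When $n \geq 2$ is fixed and $k$ grows, it is not known. The best lower bound to date,
\begin{equation}\label{eq:binomial-bound}
\Xi_{n,k}~\geq~\binom{n+k}{n}~,
\end{equation}
is due to Bihan~\cite{Bihan26} and to Wang and Wang~\cite{WW}, and it has order $k^n$.

The same order is predicted by Kushnirenko's conjecture, according to which $n$ equations with $t$ terms each have at most $(t-1)^n$ nondegenerate positive solutions. That conjecture is false~\cite{Haas}. However, for fixed $n$, Haas's counterexample and products of it exceed the prediction only by a constant factor. So one may still ask whether the predicted order is correct.

\begin{question}\label{q:main}
Fix $n\geq 2$. Is $\Xi_{n,k}=O(k^n)$ as $k\to\infty$? Equivalently, do $n$ equations with at most $t$ terms each have $O(t^n)$ nondegenerate positive solutions?
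\end{question}

Question~\ref{q:main} also arises for reaction networks. The monomials in a mass-action system correspond to its reactant complexes, so the question asks how many steady states a given number of reactant complexes can support.

We show that the answer is no for all $n\geq3$. In the following statement, $\alpha$ is the inverse Ackermann function (Section~\ref{sec:ackermann}), which tends to infinity, although very slowly.

\begin{theorem}[Main result]\label{thm:main}
Let $n\geq 3$.
\begin{enumerate}
\item For every $t\geq 3$, there are $n$ real polynomials in $n$ variables, with at most $t$ terms each, that have at least $(t/8)^n\,\alpha(t)^{\lfloor n/3\rfloor}$ nondegenerate positive common zeros.
\item For every $k\geq 2n$,
\[
\Xi_{n,k}~\geq~\left(\frac{k}{8n}\right)^{n}\alpha(k/n)^{\lfloor n/3\rfloor}~.
\]
In particular, $\Xi_{n,k}/k^n\to\infty$ as $k\to\infty$.
\item $\Xi_{n,k}/\Xi_{k,n}\to\infty$ as $k\to\infty$.
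\item The largest number of stable positive steady states of a full-dimensional mass-action system with $n$ species and at most $j$ reactant complexes, divided by $j^n$, tends to infinity with $j$.
\end{enumerate}
\end{theorem}

Parts (1)--(3) are proved in Section~\ref{sec:systems} (Theorem~\ref{thm:all-n} and Corollary~\ref{cor:asymmetry}), and part~(4) in Section~\ref{sec:networks} (Corollary~\ref{cor:networks}). Part~(3) contrasts with the symmetry of~\eqref{eq:binomial-bound} and of the known values $\Xi_{1,k}=\Xi_{k,1}=k+1$~\cite{BBS,Bihan07}. We do not settle Question~\ref{q:main} for $n=2$.

Our use of binomials resembles an idea used by Kaihnsa, Nguyen, and Shiu to bound the size of multistationary networks~\cite[Section~3.1]{KNS}. They reduce steady-state equations with few monomials to binomials. Taking logarithms makes the binomials linear, and changing their coefficients then only translates the solution set. We work one level down, with binomials \emph{in the logarithms} $u_1,u_2,u_3$ of three variables. The construction has two parts.

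First, we show that two equations with $2d+1$ terms each can imitate, as closely as we like, $d^2$ binomial curves
\begin{equation}\label{eq:curves}
\gamma_c(s)~=~(s,~c_1s^2,~c_2s^4)~,\qquad s>0~,
\end{equation}
in the $u$-coordinates (Proposition~\ref{prop:hermite}). After a second logarithm these curves are parallel lines. Passing from one to another merely rescales the coordinates $u_2$ and $u_3$.

Second, we build $t$ affine functions of $u$ whose minimum switches $\Omega(t\,\alpha(t))$ times along $\gamma_c$, in a pattern that survives all of these rescalings (Proposition~\ref{prop:envelope}). Exponentiating the affine functions gives a third equation, with $t$ terms and $\Omega(t\,\alpha(t))$ zeros on each of the $d^2$ curves.

Many earlier works approach $\Xi_{n,k}$ from below, and all that we know of give order at most $k^n$ in fixed dimension~\cite{Bihan26,BRS,BSS,PR,WW}. This order is in fact an upper bound in two related settings: for transversal solutions of tropical systems~\cite{Bihan16}, and for the expected number of solutions of Gaussian systems with a common support~\cite{BETC}. The general upper bounds of~\cite{BS,WW}, on the other hand, are exponential in $k^2$. Consequences of such bounds for reaction networks are discussed in~\cite{BF}.

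The second part of our construction adapts a known recursion. Hart and Sharir found it for Davenport--Schinzel sequences~\cite{HS}, and Wiernik and Sharir realized it with line segments~\cite{WS}. We follow the outline of Shor's simpler realization, which is organized around ``fans'' (see~\cite[Chapter~7]{Matousek}). Shor is also credited with a superlinear lower envelope of polynomials of degree four (see~\cite{SA}). We need one envelope that works for a prescribed set of rescalings simultaneously, and so we give a complete proof. Finally, our first two equations have exponents on a parabola. Supports on moment curves appear earlier in~\cite{BDF,BSS}.

Section~\ref{sec:background} fixes notation and recalls what we need from the literature. The two parts of the construction are carried out in Section~\ref{sec:tools}. They are applied to polynomial systems in Section~\ref{sec:systems} and to reaction networks in Section~\ref{sec:networks}. Section~\ref{sec:discussion} lists what remains open.

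\section{Background}\label{sec:background}

Here we introduce sparse systems (Section~\ref{sec:sparse}), mass-action systems (Section~\ref{sec:mass-action}), and the function $\alpha$ (Section~\ref{sec:ackermann}).

\subsection{Sparse systems and exponential sums}\label{sec:sparse}
A solution of $n$ smooth equations in $n$ unknowns is \emph{nondegenerate} if the Jacobian matrix is invertible there, and it is \emph{positive} if it lies in $\R^n_{>0}$. By the implicit function theorem, any finite set of nondegenerate solutions persists under perturbations that are $C^1$-small on a neighborhood of that set.

The following bound is due to Bihan and Sottile~\cite{BS}. We need it only for Theorem~\ref{thm:main}(3).

\begin{lemma}[Fewnomial upper bound]\label{lem:BS}
For $n,k\geq 2$, we have $\Xi_{n,k}<\frac{e^2+3}{4}\,2^{\binom{k}{2}}n^k$.
\end{lemma}

An \emph{exponential sum with $t$ terms} is a function $u\mapsto\sum_{i=1}^t \beta_i e^{\langle y_i,u\rangle}$ on $\R^n$, where $\beta_i\in\R$ and $y_i\in\R^n$. The next lemma, which is standard, lets us work with these in place of polynomials.

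\begin{lemma}[Real exponents]\label{lem:real-exponents}
Assume that $n$ exponential sums on $\R^n$, with $t_1,\dots,t_n$ terms, have at least $L$ nondegenerate common zeros. Then there are $n$ polynomials, with at most $t_1,\dots,t_n$ terms, that have at least $L$ nondegenerate positive common zeros.
\end{lemma}

\begin{proof}
The $L$ zeros persist when the exponents are replaced by nearby rational vectors. Let $q$ be a common denominator of the new exponents. The substitution $x_i=e^{u_i/q}$ is a diffeomorphism $\R^n\to\R^n_{>0}$ that turns the sums into Laurent polynomials. Multiplying by a monomial removes the negative exponents.
\end{proof}

\subsection{Mass-action systems}\label{sec:mass-action}
A \emph{reaction network} on $n$ species is a finite set of \emph{reactions} $y\to y'$, where $y\neq y'$ are in $\Z^n_{\geq0}$. The vector $y$ is the \emph{reactant complex} of the reaction. The network is \emph{full-dimensional} if the vectors $y'-y$ span $\R^n$. A choice of rate constants $\kappa_{y\to y'}>0$ gives the \emph{mass-action system}
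\begin{equation}\label{eq:mass-action}
\frac{dx}{dt}~=~\sum_{y\to y'}\kappa_{y\to y'}\,x^y\,(y'-y)~.
\end{equation}
A \emph{steady state} is a zero of the right-hand side. For a full-dimensional network, we call a steady state \emph{stable} if all eigenvalues of the Jacobian matrix there have negative real part.

\subsection{The inverse Ackermann function}\label{sec:ackermann}
Define functions $A_h$ on the positive integers by $A_1(m)=2m$ and, for $h\geq2$,
\[
A_h(1)=2~,\qquad A_h(m+1)=A_{h-1}(A_h(m))~.
\]
By induction, every $A_h$ is increasing and satisfies $A_h(m)\geq 2m$ and $A_h(2)=4$. Hence
\begin{equation}\label{eq:ackermann}
A_h(m+1)\geq 2A_h(m)\quad\text{and}\quad A_h(3)\geq 8\qquad\text{for } h\geq2~.
\end{equation}
For real $x>0$, let $\alpha(x)$ be the least $h\geq1$ with $A_h(h)\geq x$. The function $\alpha$ is nondecreasing and unbounded.

\section{Results on binomial curves and lower envelopes}\label{sec:tools}

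Section~\ref{sec:hermite} produces the curves~\eqref{eq:curves}. The envelope is built in Sections~\ref{sec:configurations}--\ref{sec:long}, which do not depend on Section~\ref{sec:hermite}.

\subsection{Many binomial curves from few terms}\label{sec:hermite}
An arbitrary product of $d$ binomials $u^2-\zeta v$ can be approximated by exponential sums with $O(d^2)$ terms. For one special choice of the constants $\zeta$, a linear number of terms is enough.

\begin{proposition}[Products of binomials]\label{prop:hermite}
For every $d\geq1$, there are distinct positive numbers $\zeta_1,\dots,\zeta_d$ with the following property. As $\varepsilon\to0$, the exponential sums
\[
H_\varepsilon(u,v)~:=~\varepsilon^{-2d}\sum_{i=0}^{2d}(-1)^i\binom{2d}{i}\exp\!\left(i\varepsilon u-\tfrac12 i^2\varepsilon^2v\right),
\]
which have $2d+1$ terms, converge in $C^1$ on compact subsets of $\R^2$ to
\[
H(u,v)~:=~\prod_{i=1}^d\,(u^2-\zeta_iv)~.
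\]
\end{proposition}

\begin{proof}
Let $E(w,u,v)=\exp(wu-w^2v/2)$. The function $H_\varepsilon$ is the forward difference quotient of $E$ in $w$, at $w=0$, of order $2d$ and step $\varepsilon$. As $E$ is smooth, $H_\varepsilon$ converges in $C^1$ on compact sets to the polynomial $\partial_w^{2d}E(0,u,v)$.

The monic Hermite polynomials are defined by $\exp(wx-w^2/2)=\sum_r \mathrm{He}_r(x)\,w^r/r!$. So, for $v>0$, the limit equals $v^d\,\mathrm{He}_{2d}(u/\sqrt v)$. The polynomial $\mathrm{He}_{2d}$ is even, and it has $2d$ simple real roots because it belongs to a family of orthogonal polynomials~\cite[Theorem~3.3.1]{Szego}. Therefore $\mathrm{He}_{2d}(x)=\prod_{i=1}^d(x^2-\zeta_i)$ with distinct $\zeta_i>0$. The limit thus agrees with $H$ for $v>0$, and hence everywhere.
\end{proof}

\begin{example}\label{ex:hermite}
For $d=2$, we have $H=u^4-6u^2v+3v^2$, so $\zeta_1$ and $\zeta_2$ are $3\pm\sqrt6$. In the variables $x=e^{\varepsilon u}$ and $y=e^{-\varepsilon^2v/2}$, the approximating equation is
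\[
1-4xy+6x^2y^4-4x^3y^9+x^4y^{16}~=~0~.
\]
\end{example}

We have no control over the constants $\zeta_i$. This is why the envelope constructed next must work for an arbitrary finite set of curves $\gamma_c$.

\subsection{Fans and configurations}\label{sec:configurations}
For the rest of Section~\ref{sec:tools}, fix a nonempty finite set $C\subset\R^2_{>0}$. The \emph{value} of a vector $p=(p_0,p_1,p_2,p_3)\in\R^4$ at $s>0$ and $c\in C$ is
\[
p(s,c)~:=~p_0s^{-1}+p_1+c_1p_2\,s+c_2p_3\,s^3~.
\]
Thus $s\cdot p(s,c)$ is the affine function $p_0+p_1u_1+p_2u_2+p_3u_3$ evaluated at $u=\gamma_c(s)$. For $z>0$, define the linear map
\[
D_zp~:=~(z^2p_0,~zp_1,~p_2,~z^{-2}p_3)~.
\]
It satisfies $D_zD_{z'}=D_{zz'}$ and
\begin{equation}\label{eq:dilation}
(D_zp)(zs,c)~=~z\cdot p(s,c)~.
\end{equation}

\begin{definition}[Fan]\label{def:fan}
Fix a \emph{size} $m\geq0$, real \emph{slopes} $a_1<\dots<a_{m+1}$, and a \emph{width} $\omega>1$. A \emph{fan} consists of a \emph{center} $z>0$ and vectors $p^1,\dots,p^{m+1}\in\R^4$ such that:
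\begin{enumerate}[(F1)]
\item all the vectors have the same coordinates $p_0$ and $p_1$, and $p_0>0$;
\item $|p^r_2-a_r|\leq1/\omega$ and $0<z^2p^r_3\leq1/\omega$, for $1\leq r\leq m$;
\item $p_2^{m+1}=a_{m+1}$ and $p_3^{m+1}=0$.
\end{enumerate}
The vectors $p^1,\dots,p^m$ are \emph{active}, and $p^{m+1}$ is the \emph{guard}. The \emph{window} of the fan is the interval $[z/\omega,\,\omega z]$. A \emph{perturbation} of $p^r$ is any vector
\[
p^r+D_z(\lambda,\mu,0,0)~,\qquad 0\leq\lambda\leq\omega~,\quad|\mu|\leq\omega~.
\]
\end{definition}

Let $p$ and $q$ be vectors in the same fan or in different fans. We say that $p$ \emph{beats} $q$ at $s$ if $\tilde p(s,c)<\tilde q(s,c)$ for all $c\in C$, all perturbations $\tilde p$ of $p$, and all perturbations $\tilde q$ of $q$.

\begin{definition}[Configuration]\label{def:configuration}
A \emph{configuration} consists of finitely many fans, all with the same size, slopes, and width, together with finitely many compact intervals in $\R_{>0}$, called \emph{brackets}, such that:
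\begin{enumerate}[(C1)]
\item At every point of the window of a fan, every vector of that fan beats every vector of every other fan.
\item The brackets have disjoint interiors and do not meet any window. At each endpoint of a bracket, some active vector (the \emph{winner}) beats all other vectors, including the guards. The two winners of a bracket are different.
\end{enumerate}
A triple $(m,\nu,B)$ is \emph{realizable} if, for all slopes $a_1<\dots<a_{m+1}$ and all $\omega>1$, there is a configuration with $\nu$ fans of size $m$ and at least $B$ brackets.
\end{definition}

By (C1), the windows of a configuration are disjoint. We always number the fans in increasing order of their centers.

The brackets are what we want to count. The windows and perturbations reserve room for inserting further brackets later. The guard will serve as a lower bound for the inserted vectors outside the window.

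\begin{example}\label{ex:one-fan}
The triple $(m,1,0)$ is realizable for every $m\geq0$. Take $z=1$, the active vectors $(1,0,a_r,1/\omega)$, and the guard $(1,0,a_{m+1},0)$.
\end{example}

\subsection{Combining configurations}\label{sec:combining}
We use two operations. The first places one configuration far to the right of another.

\begin{lemma}[Juxtaposition]\label{lem:juxtapose}
If $(m,\nu,B)$ and $(m,\nu',B')$ are realizable, then so is $(m,\nu+\nu',B+B')$.
\end{lemma}

\begin{proof}
Given slopes and a width, choose configurations $\mathcal P$ and $\mathcal P'$ for the two triples. Let $K\subset\R_{>0}$ be a compact interval that contains all of their windows and brackets. For large $Z$, multiply the centers and brackets of $\mathcal P'$ by $Z$, and replace each vector $p$ of $\mathcal P'$ by
\[
D_Zp+(Z^{9/2},-Z^4,0,0)~.
\]
By~\eqref{eq:dilation}, and because the same vector is added throughout, the result is again a configuration. Its windows and brackets lie in $ZK$, which is to the right of $K$ for large $Z$.

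The following estimates are uniform over all perturbations and all $c\in C$. For $s\in K$, the vectors of $\mathcal P$ have value $O(1)$, and the moved vectors have value $Z^{9/2}/s+O(Z^4)$. For $s\in ZK$, the vectors of $\mathcal P$ have value $O(Z^3)$, and the moved vectors have value $-Z^4+O(Z^{7/2})$. So, for large $Z$, the vectors of $\mathcal P$ beat the moved ones on $K$, and the reverse holds on $ZK$. Hence the union satisfies (C1) and (C2).
\end{proof}

The second operation inserts a copy of one configuration into every window of another. This is where new brackets are created.

\begin{lemma}[Insertion]\label{lem:insert}
Let $m\geq1$. If $(m-1,\nu,B)$ and $(\nu,\nu',B')$ are realizable, then so is
\[
\big(m,~\nu\nu',~B'+\nu'(B+\nu-1)\big)~.
\]
\end{lemma}

\begin{proof}
Fix slopes $a_1<\dots<a_{m+1}$ and a width $\omega$. We will choose a large number $Y$, and after that a large number $\Omega$.

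\medskip
\textbf{Step 1: a local model.} Let $\bar c=\max_{c\in C}c_1$ and $\omega'=\omega\,(1+\bar c\,(a_{m+1}-a_m))$. Choose a configuration $\mathcal P$ for $(m-1,\nu,B)$, with slopes $a_1,\dots,a_m$ and width $\omega'$. For $1\leq j\leq\nu$, its $j$-th fan has center $z_j$, active vectors $p^{j,1},\dots,p^{j,m-1}$, and guard
\[
p^{j,m}~=~(\lambda_j,\mu_j,a_m,0)~.
\]

We write $\tilde\lambda_j$ and $\tilde\mu_j$ for the first two coordinates of a perturbation of $p^{j,m}$. Let $i<j$. The value of a perturbation of $p^{j,m}$ minus the value of a perturbation of $p^{i,m}$ is
\[
(\tilde\lambda_j-\tilde\lambda_i)\,s^{-1}+(\tilde\mu_j-\tilde\mu_i)~.
\]
By (C1), this is positive at $s=z_i$ and negative at the larger point $s=z_j$. It follows that $\tilde\lambda_j>\tilde\lambda_i$, and then that $\tilde\mu_j<\tilde\mu_i$. The set of perturbations is compact, so there is $\eta>0$ such that
\begin{equation}\label{eq:gap}
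\tilde\mu_i~\geq~\tilde\mu_j+\eta\qquad\text{for all $i<j$ and all perturbations.}
\end{equation}

For large $Y$, define
\[
y_j:=Y^{2(\nu-j)+1}~,\qquad\delta_j:=Y^{-2(\nu-j)-2}\qquad(1\leq j\leq\nu)~.
\]
Then $Y=y_\nu<\dots<y_1$ and $\delta_1<\dots<\delta_\nu=Y^{-2}$. Moreover, $\delta_jy_j=1/Y$, and $\delta_iy_j\geq Y$ for $i>j$. We take $Y$ so large that $\delta_\nu<\min\{a_{m+1}-a_m,\,1/(2\omega)\}$ and that $Y$ lies to the right of all windows and brackets of $\mathcal P$.

The \emph{local model} has width $\omega$, centers $z_j$, and vectors
\[
q^{j,r}:=p^{j,r}\quad(r<m)~,\qquad
q^{j,m}:=(\lambda_j,\mu_j,a_m+\delta_j,0)~,\qquad
q^{j,m+1}:=(\lambda_j,\mu_j,a_{m+1},0)~.
\]
The vectors $q^{j,m+1}$ are its guards. Its brackets are those of $\mathcal P$ together with the $\nu-1$ intervals $[y_{j+1},y_j]$, and none of them meets a window. The local model meets the requirements of Definition~\ref{def:fan}, except that the last coordinate of $q^{j,m}$ is zero. We claim that it satisfies (C1) and (C2) when $Y$ is large.

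Every perturbation of $q^{j,m}$ or $q^{j,m+1}$ has value at least that of a perturbation of $p^{j,m}$. So the brackets of $\mathcal P$ keep their winners. In the other direction, on the window $[z_j/\omega,\omega z_j]$, the values of $q^{j,m}$ and $q^{j,m+1}$ exceed that of $p^{j,m}$ by at most
\[
\bar c\,(a_{m+1}-a_m)\,\omega z_j~=~(\omega'-\omega)\,z_j~.
\]
So, on this window, every perturbation of $q^{j,m}$ or $q^{j,m+1}$ has value at most that of a perturbation of $p^{j,m}$ of width $\omega'$. Thus (C1) for $\mathcal P$ implies (C1) for the local model.

It remains to show that $q^{j,m}$ is the winner at $y_j$. Evaluate all perturbed vectors at $s=y_j$, and subtract the common quantity $c_1a_my_j$. As $Y\to\infty$, we obtain the following, uniformly over perturbations and over $c\in C$:
\begin{itemize}
\item $q^{j,m}$ gives $\tilde\mu_j+O(1/Y)$;
\item $q^{i,m}$ with $i<j$ gives at least $\tilde\mu_i$, which is at least $\tilde\mu_j+\eta$ by~\eqref{eq:gap};
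\item $q^{i,m}$ with $i>j$ gives at least $\tilde\mu_i+c_1Y$, which tends to $+\infty$;
\item $q^{i,m+1}$ gives at least $\tilde\mu_i+c_1(a_{m+1}-a_m)Y$, which tends to $+\infty$;
\item $q^{i,r}$ with $r<m$ gives a quantity that tends to $+\infty$, because its last coordinate is positive and does not depend on $Y$.
\end{itemize}
This proves the claim. We now fix $Y$, and we fix a compact interval $K\subset\R_{>0}$ that contains all windows and brackets of the local model. The local model has at least $B+\nu-1$ brackets.

\medskip
\textbf{Step 2: the new configuration.} For large $\Omega$, choose a configuration $\mathcal P'$ for $(\nu,\nu',B')$, with width $\Omega$ and slopes
\[
a_m+\delta_1~<~\dots~<~a_m+\delta_\nu~<~a_{m+1}~.
\]
For $1\leq i\leq\nu'$, denote the center of its $i$-th fan by $Z_i$ and the window by $W_i$. The active vectors and the guard of this fan have the form
\[
P^{i,j}=V_i+D_{Z_i}(0,0,a_{ij},\rho_{ij})\quad(1\leq j\leq\nu)~,\qquad
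P^{i,\nu+1}=V_i+D_{Z_i}(0,0,a_{m+1},0)~.
\]
Here $V_i$ carries the two common coordinates and has zeros in the other two, and
\begin{equation}\label{eq:close}
|a_{ij}-(a_m+\delta_j)|\leq1/\Omega~,\qquad0<\rho_{ij}\leq1/\Omega~.
\end{equation}
We assume that $K\subset[1/\Omega,\Omega]$, so that $Z_iK\subset W_i$.

The new configuration has one fan for each pair $(i,j)$. Its center is $Z_iz_j$, and its vectors are
\[
Q^{i,j,r}~:=~V_i+D_{Z_i}\,q_i^{j,r}~,\qquad\text{where}\quad
q_i^{j,r}:=\begin{cases}(\lambda_j,\mu_j,a_{ij},\rho_{ij})&\text{if }r=m,\\ q^{j,r}&\text{if }r\neq m.\end{cases}
\]
Conditions (F1)--(F3) hold with width $\omega$ once $\Omega$ is large. Indeed, for $r=m$ we have $|a_{ij}-a_m|\leq\delta_j+1/\Omega\leq1/\omega$ and $(Z_iz_j)^2Q^{i,j,m}_3=z_j^2\rho_{ij}\in(0,1/\omega]$. The remaining conditions are inherited from the local model.

The new brackets are the brackets of $\mathcal P'$ and, for every $i$, the brackets of the local model multiplied by $Z_i$. The former avoid every $W_i$, and the latter lie in $Z_iK\subset W_i$, as do the new windows. So the new brackets have disjoint interiors and avoid the new windows. There are at least $B'+\nu'(B+\nu-1)$ of them.

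\medskip
\textbf{Step 3: verification.} Since $D_{Z_iz_j}=D_{Z_i}D_{z_j}$, a perturbation of $Q^{i,j,r}$ has the form
\[
\tilde Q^{i,j,r}~=~V_i+D_{Z_i}\tilde q~,
\]
where $\tilde q$ is a perturbation of $q_i^{j,r}$ with center $z_j$ and width $\omega$. By~\eqref{eq:dilation},
\begin{equation}\label{eq:chart}
\tilde Q^{i,j,r}(Z_i\xi,c)~=~V_i(Z_i\xi,c)+Z_i\cdot\tilde q(\xi,c)~.
\end{equation}
All of these vectors $\tilde q$ lie in a bounded set that does not depend on $\Omega$, and they satisfy $\tilde q_0\geq\min_j\lambda_j>0$. We deduce four facts, valid for all sufficiently large $\Omega$.
\begin{enumerate}[(a)]
\item For each $i$, the vectors $Q^{i,j,r}$ satisfy (C1) among themselves, and the copied brackets in $Z_iK$ have the same winners among them as in the local model.

This follows from~\eqref{eq:close} and~\eqref{eq:chart}, because the conditions in question are strict inequalities on compact sets.

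\item Every $\tilde Q^{i,j,m}$ is a perturbation of $P^{i,j}$ in $\mathcal P'$. Every $\tilde Q^{i,j,m+1}$ is a perturbation of the guard $P^{i,\nu+1}$ in $\mathcal P'$.

In both cases the difference is $D_{Z_i}(\tilde q_0,\tilde q_1,0,0)$, and $0\leq\tilde q_0\leq\Omega$ and $|\tilde q_1|\leq\Omega$.

\item If $r<m$ and $s\notin W_i$, then $\tilde Q^{i,j,r}(s,c)>P^{i,\nu+1}(s,c)$.

Write $s=Z_i\xi$. The difference of the two values, divided by $Z_i$, is
\[
\tilde q_0\,\xi^{-1}+\tilde q_1+c_1(\tilde q_2-a_{m+1})\,\xi+c_2\,\tilde q_3\,\xi^3~.
\]
The first and last coefficients are positive and bounded away from zero, independently of $\Omega$. So this expression is positive when $\xi<1/\Omega$ or $\xi>\Omega$.

\item If $s\in Z_iK$, then every $\tilde Q^{i,j,r}$ has value at most that of $P^{i,\nu+1}+D_{Z_i}(0,\Omega,0,0)$, which is a perturbation of the guard $P^{i,\nu+1}$.

By~\eqref{eq:chart}, this says that $\tilde q(\xi,c)\leq\Omega+c_1a_{m+1}\xi$ for $\xi\in K$.
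\end{enumerate}

First let $s\in Z_iK$ and $i'\neq i$. Then $s\in W_i$ and $s\notin W_{i'}$. By (b) and (c), every $\tilde Q^{i',j',r'}$ has value at least that of a perturbation of some vector in fan $i'$ of $\mathcal P'$. By (C1) for $\mathcal P'$, together with (d), this value exceeds that of every $\tilde Q^{i,j,r}$. So every $Q^{i,j,r}$ beats every $Q^{i',j',r'}$ at $s$. Combined with (a), this proves (C1) for the new configuration, and also (C2) for the copied brackets.

Now let $s$ be an endpoint of a bracket of $\mathcal P'$, with winner $P^{i,j}$. Then $s$ lies in no window of $\mathcal P'$. By (b), every $\tilde Q^{i,j,m}$ is a perturbation of $P^{i,j}$. By (b) and (c), every perturbation of any other new vector has value at least that of a perturbation of some vector of $\mathcal P'$ other than $P^{i,j}$. Hence $Q^{i,j,m}$ is the winner at $s$. Different winners in $\mathcal P'$ give different new winners, so (C2) holds for these brackets too.
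\end{proof}

\subsection{A long envelope on all curves at once}\label{sec:long}
We now iterate Lemma~\ref{lem:insert}. For $m\geq0$, set $\nu_0(m)=1$. For $h\geq1$, set
\[
\nu_h(0)=2~,\qquad\nu_h(m)=\nu_h(m-1)\cdot\nu_{h-1}\big(\nu_h(m-1)\big)\quad(m\geq1)~.
\]
Let $\tau_h(m):=m\,\nu_h(m)$. This is the number of active vectors in $\nu_h(m)$ fans of size $m$.

\begin{lemma}[Counting brackets]\label{lem:count}
~
\begin{enumerate}
\item For all $h,m\geq0$, the triple $\big(m,\,\nu_h(m),\,h\,\tau_h(m)/2\big)$ is realizable.
\item For all $h,m\geq1$, we have $4\tau_h(m)\leq A_h(4m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $h$ and, for fixed $h$, on $m$. The case $h=0$ is Example~\ref{ex:one-fan}. For $h\geq1$ and $m=0$, apply Lemma~\ref{lem:juxtapose} to two copies of $(0,1,0)$.

Now let $h,m\geq1$, and put $\nu=\nu_h(m-1)$ and $\nu'=\nu_{h-1}(\nu)$. Note that $\nu\geq2$. By induction, Lemma~\ref{lem:insert} applies with $B=h(m-1)\nu/2$ and $B'=(h-1)\nu\nu'/2$. It gives $\nu\nu'=\nu_h(m)$ fans of size $m$. As $\nu-1\geq\nu/2$, the number of brackets is at least
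\[
B'+\nu'(B+\nu-1)~\geq~\frac{\nu\nu'}{2}\Big((h-1)+h(m-1)+1\Big)~=~\frac{h\,\tau_h(m)}{2}~.
\]

For (2), observe that $\nu_h(m)=\tau_{h-1}(\nu_h(m-1))$. So $\nu_h(m)=\tau_{h-1}^{\circ m}(2)$, where $\circ m$ denotes $m$-fold iteration. In particular, $\tau_1(m)=2m$, which settles the case $h=1$. For $h\geq2$, the inductive hypothesis and~\eqref{eq:ackermann} give
\[
4\nu_h(m)~\leq~A_{h-1}^{\circ m}(8)~\leq~A_{h-1}^{\circ m}(A_h(3))~=~A_h(m+3)~.
\]
Using $m\leq2^{m-1}$ and~\eqref{eq:ackermann} again, we obtain $4\tau_h(m)\leq A_h(2m+2)\leq A_h(4m)$.
\end{proof}

The next result is all that we use from Sections~\ref{sec:configurations}--\ref{sec:long}.

\begin{proposition}[Simultaneous envelopes]\label{prop:envelope}
Let $C\subset\R^2_{>0}$ be nonempty and finite, and let $t\geq2$. There are affine functions $\ell_1,\dots,\ell_{t'}$ on $\R^3$, with $t'\leq t$, and at least $t\,\alpha(t)/16$ compact intervals in $\R_{>0}$ with disjoint interiors, such that the following holds. For each of these intervals $[s,s']$, there are indices $i\neq i'$ such that, for every $c\in C$, the unique smallest function at $\gamma_c(s)$ is $\ell_i$, and the unique smallest function at $\gamma_c(s')$ is $\ell_{i'}$.
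\end{proposition}

\begin{proof}
If $\alpha(t)\leq4$, let $h=1$, so that $\tau_h(1)=2\leq t$. Otherwise let $h=\alpha(t)-1\geq4$, so that
\[
\tau_h(1)~\leq~A_h(4)~\leq~A_h(h)~<~t
\]
by Lemma~\ref{lem:count}(2). In both cases, $h\geq\alpha(t)/4$.

Apply Lemma~\ref{lem:juxtapose} to $\lfloor t/\tau_h(1)\rfloor$ copies of the triple in Lemma~\ref{lem:count}(1), with $m=1$. We obtain a configuration with $t'$ active vectors, where $t/2\leq t'\leq t$, and with at least $ht'/2\geq t\,\alpha(t)/16$ brackets. To each active vector $p$, associate the function $\ell(u)=p_0+p_1u_1+p_2u_2+p_3u_3$. Since $\ell(\gamma_c(s))=s\cdot p(s,c)$, condition (C2) gives the result.
\end{proof}

\begin{remark}[Tightness]\label{rem:tight}
On a curve $\gamma_c$, the difference of two affine functions is a polynomial in $s$ with at most four terms. If nonzero, it has at most three positive roots. By the upper bound of Hart and Sharir~\cite{HS}, the order $t\,\alpha(t)$ in Proposition~\ref{prop:envelope} is therefore the best possible.
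\end{remark}

\section{Main results on sparse systems}\label{sec:systems}

We treat three variables first (Section~\ref{sec:three}), and then obtain higher dimensions by taking products (Section~\ref{sec:higher}).

\subsection{Systems in three variables}\label{sec:three}

\begin{theorem}[Three variables]\label{thm:three}
For all $d\geq1$ and $t\geq2$, there are three real polynomials in three variables, with at most $2d+1$, $2d+1$, and $t$ terms, that have at least $d^2\,t\,\alpha(t)/32$ nondegenerate positive common zeros.
\end{theorem}

\begin{proof}
Let $H$, $H_\varepsilon$, and $\zeta_1,\dots,\zeta_d$ be as in Proposition~\ref{prop:hermite}. The equations
\begin{equation}\label{eq:two-equations}
H(u_1,u_2)~=~H(u_2,u_3)~=~0
\end{equation}
hold wherever $u_1^2=\zeta_iu_2$ and $u_2^2=\zeta_ju_3$ for some $i$ and $j$. So they hold on the curves $\gamma_c$ with
\[
c~\in~C~:=~\left\{\left(\zeta_i^{-1},~\zeta_i^{-2}\zeta_j^{-1}\right)~\middle|~1\leq i,j\leq d\right\}~.
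\]
The set $C$ has $d^2$ elements, and the curves are pairwise disjoint.

The $\zeta_i$ are distinct, so $\partial_vH\neq0$ at every zero of $H$ with $v>0$. Hence the gradients of the two equations~\eqref{eq:two-equations} are linearly independent along each $\gamma_c$, and their common kernel is the tangent line of $\gamma_c$. Consequently, for any smooth function $G$, a simple zero of $G\circ\gamma_c$ is a nondegenerate solution of~\eqref{eq:two-equations} together with $G=0$.

Apply Proposition~\ref{prop:envelope} to $C$ and $t$. If signs $\sigma_1,\dots,\sigma_{t'}\in\{\pm1\}$ are chosen independently and uniformly at random, then the two indices of each interval receive opposite signs with probability $1/2$. So we may fix signs for which this happens for at least $t\,\alpha(t)/32$ intervals. Define
\[
G_0(u)~:=~\sum_{i=1}^{t'}\sigma_i\,e^{-M\ell_i(u)}~.
\]
There are finitely many points $\gamma_c(s)$ with $c\in C$ and $s$ an endpoint of an interval. When $M$ is large, the sign of $G_0$ at each of these points is the sign $\sigma_i$ of the smallest function $\ell_i$ there. Fix such an $M$.

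By Sard's theorem, there are arbitrarily small numbers $\theta$ that are regular values of all of the functions $(G_0\,e^{M\ell_1})\circ\gamma_c$, for $c\in C$. For such a $\theta$, let
\[
G~:=~G_0-\theta\,e^{-M\ell_1}~.
\]
This is an exponential sum with at most $t$ terms, and all zeros of each $G\circ\gamma_c$ are simple. If $\theta$ is small enough, then $G$ has the same signs as $G_0$ at the points above. Thus each $G\circ\gamma_c$ has a simple zero in the interior of each of the chosen intervals.

We conclude that~\eqref{eq:two-equations} and $G=0$ have at least $d^2\,t\,\alpha(t)/32$ nondegenerate common solutions. By Proposition~\ref{prop:hermite}, for small $\varepsilon$ the same is true of the system
\[
H_\varepsilon(u_1,u_2)~=~H_\varepsilon(u_2,u_3)~=~G(u_1,u_2,u_3)~=~0~.
\]
These are exponential sums with $2d+1$, $2d+1$, and at most $t$ terms. Lemma~\ref{lem:real-exponents} completes the proof.
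\end{proof}

\subsection{Systems in three or more variables}\label{sec:higher}

\begin{theorem}[Lower bounds in fixed dimension]\label{thm:all-n}
Let $n\geq3$.
\begin{enumerate}
\item For $t\geq3$, some system of $n$ real polynomials in $n$ variables, with at most $t$ terms each, has at least $(t/8)^n\alpha(t)^{\lfloor n/3\rfloor}$ nondegenerate positive solutions.
\item For $k\geq2n$, we have $\Xi_{n,k}\geq(k/8n)^n\,\alpha(k/n)^{\lfloor n/3\rfloor}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $d=\lfloor(t-1)/2\rfloor$. Then $2d+1\leq t$ and $d\geq t/4$. Theorem~\ref{thm:three} gives a system in three variables, with at most $t$ terms per equation, that has at least
\[
t^3\alpha(t)/512~=~(t/8)^3\,\alpha(t)
\]
nondegenerate positive solutions. Take $\lfloor n/3\rfloor$ copies of it in disjoint sets of variables. For each remaining variable $x$, add the equation $(x-1)(x-2)\cdots(x-t+1)=0$, which has $t$ terms and $t-1\geq t/8$ simple positive roots. The Jacobian matrix is block diagonal, so the numbers of nondegenerate positive solutions multiply.

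For (2), apply (1) with $t=\lfloor(n+k+1)/n\rfloor$. Then $t\geq3$ and $t\geq k/n$, and the system has at most $nt\leq n+k+1$ monomials in total.
\end{proof}

\begin{corollary}[Asymmetry]\label{cor:asymmetry}
Fix $n\geq3$. As $k\to\infty$, the ratios of $\Xi_{n,k}$ to $k^n$, to $\binom{n+k}{n}$, and to $\Xi_{k,n}$ all tend to infinity.
\end{corollary}

\begin{proof}
The first ratio tends to infinity by Theorem~\ref{thm:all-n}(2). The other two denominators are $O(k^n)$. For $\Xi_{k,n}$, this is Lemma~\ref{lem:BS} with the roles of $n$ and $k$ exchanged.
\end{proof}

\section{Main results on reaction networks}\label{sec:networks}

A full-dimensional mass-action system with $n$ species and $n+1$ reactant complexes has at most one nondegenerate positive steady state~\cite[Section~3.1]{KNS}. This is the case $k=0$ of the next result. Part~(1) uses the classical realization of polynomial systems as mass-action systems~\cite{HT}, and part~(2) uses the stabilization argument of Fisher and Fuller~\cite{FF}.

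\begin{proposition}[Steady states and reactant complexes]\label{prop:networks}
Consider the full-dimensional mass-action systems with $n$ species and at most $n+k+1$ reactant complexes.
\begin{enumerate}
\item The largest number of nondegenerate positive steady states of such a system is $\Xi_{n,k}$.
\item Some such system has at least $2^{-n}\,\Xi_{n,k}$ stable positive steady states.
\end{enumerate}
\end{proposition}

\begin{proof}
The right-hand side of~\eqref{eq:mass-action} involves at most one monomial for each reactant complex. So $\Xi_{n,k}$ is an upper bound in (1).

Conversely, let $f=(f_1,\dots,f_n)$ be a system that attains $\Xi_{n,k}$. After multiplying by $x_1\cdots x_n$, we may assume that all of its monomials are divisible by every variable. For each term $\beta x^y$ of $f_i$, introduce the reaction $y\to y+\operatorname{sign}(\beta)\,e_i$ with rate constant $|\beta|$, where $e_i$ is the $i$-th unit vector. The resulting mass-action system is $dx/dt=f(x)$. No $f_i$ is zero, since $f$ has a nondegenerate zero, and so the network is full-dimensional. This proves (1).

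For (2), we may replace $f$ by $Rf$ for any invertible matrix $R$, because this creates no new monomials and preserves the nondegenerate zeros. For generic $R$, the leading principal minors $\Delta_1,\dots,\Delta_n$ of the Jacobian matrix are nonzero at all $\Xi_{n,k}$ of these zeros. One sign pattern of the minors then occurs for at least $2^{-n}\,\Xi_{n,k}$ zeros. After changing the signs of some equations, we may assume that this pattern is $(-1)^i\Delta_i>0$ for all $i$.

Now multiply the $i$-th equation by $\varepsilon^{i-1}$. At each of the chosen zeros, the characteristic polynomial of the Jacobian matrix becomes
\[
\chi(\xi)~=~\sum_{i=0}^n\varepsilon^{i(i-1)/2}\,\big(|\Delta_i|+o(1)\big)\,\xi^{n-i}\qquad\text{as }\varepsilon\to0^+~,
\]
where $\Delta_0=1$. At $\xi=-\varepsilon^{\,r-1/2}$, for $r=0,1,\dots,n$, the term with $i=r$ has strictly the smallest power of $\varepsilon$. So, for small $\varepsilon$, the signs of $\chi$ alternate at these $n+1$ negative points, and $\chi$ has $n$ negative roots. Thus all of the chosen zeros are stable. Realizing the modified system as above completes the proof.
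\end{proof}

Combining Proposition~\ref{prop:networks}(2) with Theorem~\ref{thm:all-n}(2) gives the last part of Theorem~\ref{thm:main}.

\begin{corollary}[Many stable steady states]\label{cor:networks}
Let $n\geq3$ and $k\geq2n$. There is a full-dimensional mass-action system with $n$ species and at most $n+k+1$ reactant complexes that has at least
\[
\left(\frac{k}{16n}\right)^n\alpha(k/n)^{\lfloor n/3\rfloor}
\]
stable positive steady states.
\end{corollary}

\section{Discussion}\label{sec:discussion}

We have shown that in each fixed dimension $n\geq3$, the number of positive solutions of a sparse system is not bounded by a constant times the $n$-th power of the number of monomials. The two asymptotic regimes of $\Xi_{n,k}$ therefore behave differently. The result is purely asymptotic: since $\alpha$ grows so slowly, our bound overtakes~\eqref{eq:binomial-bound} only for enormous $k$.

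The case $n=2$ of Question~\ref{q:main} remains open. Our envelope uses affine functions of three coordinates, which gives four coefficients. With two coordinates, two such functions cross at most twice along a binomial curve, and the envelope has linear complexity. So the plane requires a different idea.

We also do not know whether $\Xi_{n,k}$ can exceed $k^{n+\delta}$ for some fixed $n$ and $\delta>0$. By Remark~\ref{rem:tight}, a better envelope on the same curves would not achieve this. In particular, our results say nothing against a bound that is polynomial in $k$ for fixed $n$. The existence of such a bound is a well-known open problem (see~\cite{ETT,PR}).

Finally, the networks in Corollary~\ref{cor:networks} have complexes of very high molecularity. This cannot be avoided. By B\'ezout's theorem, a full-dimensional system with $n$ species whose reactant complexes have molecularity at most $b$ has at most $b^n$ nondegenerate positive steady states. It would be interesting to know how large $b$ must be before the order $j^n$ can be exceeded.

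\end{document}
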